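\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\Gr}{\mathrm{Gr}}

\newtheorem{thm}{\sc Theorem}
\newtheorem*{cor*}{\sc Corollary}
\newtheorem{lem}{\sc Lemma}
\newtheorem*{rem*}{\sc Remark}

\title{How to squeeze and how to measure \\ the shadow of a symplectic ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abbondandolo and Matveyev proved that a middle-dimensional shadow of a symplectic ball can have arbitrarily small volume, that this cannot happen for linear maps, and that near the linear equality cases the volume has an explicit second order expansion. We give short, self-contained proofs of these three theorems. The squeezing map is the composition of two explicit Hamiltonian flows, so Guth's embeddings are not needed. The expansion comes from comparing the shadow of the ball with the shadow of an equatorial disc.
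\end{abstract}

\centerline{\small Mathematics Subject Classification: 53D05, 53D22, 70H15.}

\medskip

\centerline{\small Keywords: symplectic shadow, non-squeezing, Hamiltonian flow.}

\section*{Introduction}

We identify $\R^{2n}$ with $\C^n$ through the coordinates $z_j=p_j+iq_j$, we write $J$ for multiplication by $i$, and we use the symplectic form
\[
\Omega=\sum_{j=1}^n dp_j\wedge dq_j, \qquad \Omega[u,v]=Ju\cdot v.
\]
Let $B_R$ be the open ball of radius $R$ about the origin and let $B:=B_1$. Throughout the paper, $V\subset\R^{2n}$ is a complex subspace of real dimension $2k$, $P$ is the orthogonal projector onto $V$, and $\omega_{2k}=\pi^k/k!$ is the volume of $B\cap V$. The {\em shadow} of a set is its image under $P$.

For $k=1$, Gromov's non-squeezing theorem \cite{gro85}, in the form given in \cite{eg91}, says that the shadow of every symplectic image of $B$ has volume at least $\omega_{2k}$. For $k=n$ the same bound follows from Liouville's theorem. A.~Abbondandolo and R.~Matveyev \cite{am13} examined the dimensions in between and proved three theorems. The purpose of this paper is to give simpler proofs of the two substantial ones, Theorems \ref{squeez} and \ref{expa} below, in their full generality. The remaining one takes only a few lines, and we begin with it.

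\begin{thm}[Linear non-squeezing]
\label{lns}
Let $1\le k\le n$. Every linear symplectic automorphism $\Phi$ of $\R^{2n}$ satisfies $\vol_{2k}(P\Phi(B_R))\ge\omega_{2k}R^{2k}$, with equality exactly when $\Phi^TV$ is complex.
\end{thm}

The proof in Section \ref{s1} is the argument of \cite{am13}, with the Wirtinger inequality written as a bound on a determinant. For another approach, see \cite{dgp19}. For nonlinear maps no positive lower bound survives:

\begin{thm}[Nonlinear squeezing]
\label{squeez}
Let $2\le k\le n-1$ and $\epsilon>0$. Then some smooth symplectic diffeomorphism $\phi$ of $\R^{2n}$ satisfies $\vol_{2k}(P\phi(B))<\epsilon$.
\end{thm}

The proof in \cite{am13} rests on two constructions of L.~Guth \cite{gut08}, both involving a punctured torus $\Sigma$ of area one (see also \cite[Section 10]{sch18} for a survey of this topic). The first is Guth's Main Lemma, which embeds an arbitrarily large four-ball into $\Sigma\times\R^2$ and is quoted there. The second embeds the product of $\Sigma$ and a large disc into $\R^4$, by making an immersion of $\Sigma$ area-preserving with Moser's theorem and then removing double points. In Section \ref{s2} we replace both constructions by the time-one maps of two Hamiltonians on $\R^6$,
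\[
h(z_2)\,p_1+f(z_2)\,p_3 \qquad\mbox{and}\qquad -\frac1N\,g(q_1)\,g(q_3)\,p_2,
\]
where $f$, $g$ and $h$ are smoothed step functions. The first flow pulls $N$ thin slices out of a cube and lifts them to different heights. The second one slides the slices over each other. There is no injectivity to verify, and the volume estimate uses only Liouville's theorem in $\R^4$.

The individual moves have a history. Transporting cells which fill most of a set, and controlling the rest by conservation of volume, is an idea of A.~Katok \cite{kat73}; a quantitative version is in \cite{ssvz24}. Hamiltonians such as $f(z_2)p_3$ give the lifting step in the symplectic folding of F.~Lalonde and D.~McDuff \cite{lm95}. F.~Schlenk \cite{sch03} used lifts to produce balls with small sections, and a lift also occurs in Guth's second construction. Displacements in two different symplectic planes are combined in the multiple folding of R.~Hind \cite{hin15}. What we add is an arrangement of these moves in which the shadow of each piece of the cube, including the pieces stretched by the cut-offs, is the image of a four-dimensional set under a volume-preserving map.

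\medskip

The last theorem describes perturbations of the equality case of Theorem \ref{lns}. Let $\{\phi_t\}_{t\in[0,1]}$ be a smooth path of symplectic diffeomorphisms of $\R^{2n}$. It solves $\dot\phi_t=X_{H_t}\circ\phi_t$ for a smooth family of Hamiltonians $H_t$, where $X_H=J\nabla H$, that is, $\imath_{X_H}\Omega=-dH$. The energy and the symplectic area of a loop $\zeta:\R/2\pi\Z\to\R^{2n}$ are
\[
E(\zeta):=\frac12\int_0^{2\pi}|\zeta'|^2\,d\theta, \qquad A(\zeta):=\frac12\int_0^{2\pi}\Omega[\zeta,\zeta']\,d\theta.
\]
For a complex subspace $W$ of real dimension $2k$, let $\Gr_1(W)\cong\C\mathbb{P}^{k-1}$ be its space of complex lines. We give it the Fubini--Study volume $\mu$, normalized as in \cite{am13}: this is the unitarily invariant measure of total mass $\pi^{k-1}/(k-1)!$.

\begin{thm}[Second order expansion]
\label{expa}
Let $1\le k\le n$. Suppose that $\phi_0=\Phi$ is linear and that $\Phi^TV$ is complex. Set $Z(z):=\Phi^{-1}(I-P)X_{H_0}(\Phi z)$, and for $L\in\Gr_1(\Phi^TV)$ set $\zeta_L(\theta):=Z(e^{\theta J}\xi_L)$, where $\xi_L$ is any unit vector of $L$. Then, as $t\to0$,
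\[
\vol_{2k}\bigl(P\phi_t(B)\bigr)=\omega_{2k}+t^2\int_{\Gr_1(\Phi^TV)}\bigl(E(\zeta_L)-A(\zeta_L)\bigr)\,\mu(L)+O(t^3).
\]
\end{thm}

The proof in \cite[Sections 4--7]{am13} follows the moving sphere in $\partial B$ which is mapped onto the boundary of the shadow, and differentiates an integral over this sphere twice by Cartan calculus. We share with it the splitting of $\Omega$ along $V\oplus V^\perp$ and the final integration over Hopf circles, but we do not need the moving sphere. Instead, we obtain the two terms separately. The shadow of the disc $\phi_t(B\cap V)$ loses volume, and the loss is the term $A$. The shadow of the whole ball has an additional layer, whose thickness is found by completing a square, and the volume of this layer is the term $E$. The proof is in Sections \ref{s3}, \ref{s4} and \ref{s5}. At the end we recall how it yields the strict local non-squeezing inequality of \cite{am13}.

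The bound $\vol_{2k}(P\phi(B))\ge\omega_{2k}$ is now known for all $\phi$ which are $C^3$-close to a linear symplectic map. After the partial results of \cite{rig15} and \cite{abhs18}, this was proved by Abbondandolo and G.~Benedetti \cite{ab23}, by means of a normal form for contact forms. None of the works cited in this introduction is used in the proofs below.

\section{The linear case}
\label{s1}

Given a linear symplectic automorphism $\Phi$, we set $W:=\Phi^TV$ and denote by $\Pi$ the orthogonal projector onto $W$. We shall use the identities
\begin{equation}
\label{lin}
\Phi J\Phi^T=J, \qquad \ker P\Phi=W^\perp.
\end{equation}

\setcounter{thm}{0}

\begin{thm}[Linear non-squeezing]
Let $1\le k\le n$. Every linear symplectic automorphism $\Phi$ of $\R^{2n}$ satisfies $\vol_{2k}(P\Phi(B_R))\ge\omega_{2k}R^{2k}$, with equality exactly when $\Phi^TV$ is complex.
\end{thm}

\begin{proof}
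Consider $M:=P\Phi|_W:W\to V$ and $K:=\Pi J|_W:W\to W$. By (\ref{lin}) we have $P\Phi=M\Pi$, so the shadow is $M(B_R\cap W)$. Its volume is $|\det M|\,\omega_{2k}R^{2k}$, where determinants are taken in orthonormal bases. Moreover $MKM^T=P\Phi J\Phi^T|_V=J|_V$, whence
\[
|\det M|^2\,|\det K|=1.
\]
The map $K$ does not increase lengths. So $|\det K|\le1$, with equality exactly when $K$ is an isometry, that is, when $JW\subset W$.
\end{proof}

\section{Squeezing by two flows}
\label{s2}

Let $Q:=(0,1)^2\subset\R^2$. The whole construction is contained in the following lemma.

\begin{lem}
\label{cube}
Let $P_0(z_1,z_2,z_3):=(z_1,z_2)$. For every integer $N\ge1$ there is a symplectic diffeomorphism $\varphi$ of $\R^6$ such that $\vol_4\bigl(P_0\varphi(Q^3)\bigr)\le 2/N$.
\end{lem}

\begin{proof}
Consider the strips $S_j:=(0,1)\times\bigl(\frac{j-1}N,\frac jN\bigr)$, $0\le j\le N$. For $1\le j\le N$ choose open rectangles $C_j$ and $D_j$ with $\overline{C_j}\subset D_j$ and $\overline{D_j}\subset S_j$. Write $C:=\bigcup C_j$ and $D:=\bigcup D_j$, and take the rectangles so large that
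\[
\area(Q\setminus C)\le 1/N.
\]
Choose smooth functions $f,h:\R^2\to\R$ and $g:\R\to\R$ such that:
\begin{itemize}
\item $f$ has compact support in $Q$, and $f=2j$ on $D_j$ for $1\le j\le N$;
\item $h$ has compact support in $D$, and $h=2$ on $C$;
\item $g=j$ on $[2j,2j+1]$ for $0\le j\le N$.
\end{itemize}
We define $\varphi$ to be the time-one map of $F$ followed by the time-one map of $G$, where
\[
F:=h(z_2)\,p_1+f(z_2)\,p_3, \qquad G:=-\frac1N\,g(q_1)\,g(q_3)\,p_2.
\]
The flow of $F$ keeps $p_1$ and $p_3$ constant and satisfies
\[
\dot q_1=h(z_2), \qquad \dot z_2=p_1X_h(z_2)+p_3X_f(z_2), \qquad \dot q_3=f(z_2).
\]
The vector field in the middle equation has compact support in $Q$ and vanishes on each $\partial D_j$. So the flow is complete, and if $z_2$ starts in one of the sets $Q\setminus D,D_1,\dots,D_N$, then it stays there. The flow of $G$ keeps $q_1$, $p_2$ and $q_3$ constant. So it is complete too, and its time-one map is $z\mapsto z+X_G(z)$.

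We now follow a point $z=(z_1,z_2,z_3)\in Q^3$.

\medskip

\noindent (i) Let $z_2\in Q\setminus D$. Since $h=0$ on this set, the first flow does not change $z_1$. Since $g=0$ near $q_1\in(0,1)$, the second flow does not move the resulting point. Hence
\[
P_0\varphi(z)\in Q\times(Q\setminus D).
\]

\noindent (ii) Let $z_2\in D_j$. On this set $F=h(z_2)p_1+2jp_3$. So the first flow acts on $(z_1,z_2)$ as the flow of $h(z_2)p_1$, and it brings $q_3$ into $(2j,2j+1)$. For such $q_3$ we have $G=-\frac jN g(q_1)p_2$. Hence
\[
P_0\varphi(z)=\psi_j(z_1,z_2),
\]
where $\psi_j:\R^4\to\R^4$ is the time-one map of $h(z_2)p_1$ followed by that of $-\frac jNg(q_1)p_2$. The map $\psi_j$ does not depend on $z_3$, and it preserves volume.

\medskip

\noindent (iii) If moreover $z_2\in C_j$, then $h=2$ near $z_2$ and $g=1$ near $q_1+2$. Hence
\[
\psi_j(z_1,z_2)=(p_1,\,q_1+2,\,p_2,\,q_2-j/N)\in Q'\times S_0, \qquad Q':=(0,1)\times(2,3).
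\]
The set $Q'\times S_0$ is the same for all $j$.

\medskip

Altogether,
\[
P_0\varphi(Q^3)\subset\bigl(Q\times(Q\setminus D)\bigr)\;\cup\;\bigcup_{j=1}^N\psi_j\bigl(Q\times(D_j\setminus C_j)\bigr)\;\cup\;\bigl(Q'\times S_0\bigr),
\]
and the right-hand side has volume at most $\area(Q\setminus D)+\area(D\setminus C)+1/N\le2/N$.
\end{proof}

It remains to add the missing coordinates and to rescale.

\begin{thm}[Nonlinear squeezing]
Let $2\le k\le n-1$ and $\epsilon>0$. Then some smooth symplectic diffeomorphism $\phi$ of $\R^{2n}$ satisfies $\vol_{2k}(P\phi(B))<\epsilon$.
\end{thm}

\begin{proof}
Since $2\le k\le n-1$, there are unitary coordinates in which $V$ is the sum of $k$ of the coordinate planes, including those of $z_1$ and $z_2$ but not that of $z_3$. With $\varphi$ as in Lemma \ref{cube}, the shadow of $(\varphi\times\mathrm{id})(Q^n)$ is $P_0\varphi(Q^3)\times Q^{k-2}$, which has volume at most $2/N$. The map $a(z):=\frac12\bigl(z+(1,\dots,1)\bigr)$ of $\R^{2n}$ sends $B$ into $Q^n$ and multiplies $\Omega$ by a constant. Therefore $\phi:=a^{-1}\circ(\varphi\times\mathrm{id})\circ a$ is symplectic, and
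\[
\vol_{2k}\bigl(P\phi(B)\bigr)\le 2^{2k+1}/N,
\]
which is less than $\epsilon$ for large $N$.
\end{proof}

\begin{rem*}
Both restrictions on $k$ can be seen in the construction. The plane of $z_3$, which the projection forgets, provides the heights that keep the slices apart. The plane of $z_1$, a second plane inside $V$, provides the factor $g(q_1)$. This factor switches the second flow off on the points of case {\rm (i)}, whose height is not under control.
\end{rem*}

\section{Setting for the proof of Theorem \ref{expa}}
\label{s3}

We first reduce the theorem to the case $\Phi=I$. Since $W=\Phi^TV$ is complex, (\ref{lin}) gives
\[
\Phi W=\Phi JW=JV=V, \qquad \Phi (W^\perp)=V^\perp.
\]
Thus $P\Phi=\Phi\Pi$. The symplectic map $\Phi:W\to V$ preserves volume, because $\Omega^k/k!$ is the Euclidean volume form of both of these complex subspaces. Hence $P\phi_t(B)$ and $\Pi\Phi^{-1}\phi_t(B)$ have the same volume. The path $\Phi^{-1}\phi_t$ starts at the identity with velocity $\Phi^{-1}X_{H_0}\circ\Phi$, whose component in $W^\perp$ is $Z$. So we may replace $(\phi_t,V)$ by $(\Phi^{-1}\phi_t,W)$ without changing either side of the expansion.

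From now on $\phi_0=I$. Multiplying $H_t$ by a cut-off function which equals one near the compact set $\bigcup_t\phi_t(\overline B)$, we may also assume that all the $\phi_t$ are the identity outside a fixed compact set. We write
\[
X:=X_{H_0}, \qquad Z=(I-P)X, \qquad Z'(x):=DZ(x)Jx,
\]
so that $\zeta_L'(\theta)=Z'(e^{\theta J}\xi_L)$. We let $\Delta:=B\cap V$, and we denote by $S$ the unit sphere of $V$ and by $\sigma$ its Euclidean measure.

Write the points of $\R^{2n}$ as $(x,y)\in V\times V^\perp$. For small $t\ge0$, the maps
\[
\Theta_t(x,y):=\bigl(P\phi_t(x,y),y\bigr), \qquad \gamma_t(x):=P\phi_t(x,0)
\]
are uniformly $C^1$-close to the identity, so they are diffeomorphisms of $\R^{2n}$ and of $V$ respectively. The shadow $P\phi_t(B)$ contains $\gamma_t(\Delta)$, and we shall measure this subset and its complement separately.

\section{The disc and the layer}
\label{s4}

The shadow of the disc produces the area term.

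\begin{lem}
\label{disc}
We have $\displaystyle \vol_{2k}\bigl(\gamma_t(\Delta)\bigr)=\omega_{2k}-\frac{t^2}2\int_S\Omega[Z,Z']\,d\sigma+O(t^3)$.
\end{lem}

\begin{proof}
The subspaces $V$ and $V^\perp$ are $\Omega$-orthogonal, and $(I-P)\phi_t|_V=tZ|_V+O(t^2)$ in the $C^1$ norm. So, as forms on $V$,
\[
\Omega=\phi_t^*\Omega=\gamma_t^*\Omega+t^2Z^*\Omega+O(t^3).
\]
We solve for $\gamma_t^*\Omega$ and take the $k$-th exterior power. In unitary coordinates on $V$ this gives
\begin{equation}
\label{jac}
\det D\gamma_t=1-t^2\sum_{j=1}^k\Omega[\partial_{p_j}Z,\partial_{q_j}Z]+O(t^3).
\end{equation}
The sum is a divergence, since
\[
2\,\Omega[\partial_{p_j}Z,\partial_{q_j}Z]=\partial_{p_j}\bigl(\Omega[Z,\partial_{q_j}Z]\bigr)-\partial_{q_j}\bigl(\Omega[Z,\partial_{p_j}Z]\bigr).
\]
Its integral over $\Delta$ is therefore
\[
\frac12\int_S\Omega\Bigl[Z,\sum_{j=1}^k\bigl(p_j\partial_{q_j}Z-q_j\partial_{p_j}Z\bigr)\Bigr]\,d\sigma=\frac12\int_S\Omega[Z,Z']\,d\sigma,
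\]
and the lemma follows by integrating (\ref{jac}).
\end{proof}

The rest of the shadow produces the energy term.

\begin{lem}
\label{layer}
We have $\displaystyle \vol_{2k}\bigl(P\phi_t(B)\setminus\gamma_t(\Delta)\bigr)=\frac{t^2}2\int_S|Z'|^2\,d\sigma+O(t^3)$.
\end{lem}

\begin{proof}
The set $U_t:=\gamma_t^{-1}(P\phi_t(B))$ contains $\Delta$, and for small $t$ it lies in $\{|x|<2\}$. All the estimates below are uniform for $|x|\le2$ and $|y|\le1$.

The points which $P\phi_t$ sends to $\gamma_t(x)$ are exactly the points
\[
\bigl(u_t(x,y),y\bigr):=\Theta_t^{-1}\bigl(\gamma_t(x),y\bigr), \qquad y\in V^\perp.
\]
Hence $x\in U_t$ if and only if
\[
m_t(x):=\min_{|y|\le1}\bigl(|u_t(x,y)|^2+|y|^2\bigr)<1.
\]
The map $u_t(x,y)-x$ is smooth in $(t,x,y)$ and vanishes both for $t=0$ and for $y=0$. So it equals $tM(t,x,y)y$ for some smooth family of linear maps $M(t,x,y):V^\perp\to V$. Differentiating $P\phi_t(u_t(x,y),y)=P\phi_t(x,0)$ at $t=0$, we find $M(0,x,y)y=PX(x,0)-PX(x,y)$, and thus $M(0,x,0)y=-PDX(x)y$. Therefore
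\[
u_t(x,y)=x-t\,PDX(x)y+O\bigl(t^2|y|+t|y|^2\bigr).
\]
Since $DX$ is $J$ times a symmetric matrix, we have $DX^T=J\,DX\,J$. It follows that $x\cdot PDX(x)y=JZ'(x)\cdot y$ for $x\in V$ and $y\in V^\perp$. Using also $t^2|y|\le t^3+t|y|^2$, we obtain
\[
|u_t(x,y)|^2+|y|^2=|x|^2-2t\,JZ'(x)\cdot y+|y|^2+\rho, \qquad |\rho|\le c\,\bigl(t^3+t|y|^2\bigr),
\]
for some constant $c$. We claim that
\begin{equation}
\label{min}
m_t(x)=|x|^2-t^2|Z'(x)|^2+O(t^3).
\end{equation}
The upper bound follows by taking $y=tJZ'(x)\in V^\perp$. The lower bound follows by completing the square:
\[
(1-ct)|y|^2-2t\,JZ'(x)\cdot y\ge-\frac{t^2|Z'(x)|^2}{1-ct}.
\]

Now let $x=r\xi$, with $\xi\in S$ and $0\le r\le2$. Since $|Z'(r\xi)|^2=|Z'(\xi)|^2+O(|r^2-1|)$, formula (\ref{min}) becomes
\[
m_t(r\xi)-1=(r^2-1)\bigl(1+O(t^2)\bigr)-t^2|Z'(\xi)|^2+O(t^3).
\]
Hence, for a suitable constant $c'$, the set $U_t$ lies between the two sets
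\[
\bigl\{r\xi \;\big|\; \xi\in S,\ r\ge0,\ r^2<1+t^2|Z'(\xi)|^2\pm c't^3\bigr\}.
\]
In polar coordinates, their volumes are
\[
\frac1{2k}\int_S\bigl(1+t^2|Z'|^2\pm c't^3\bigr)^k\,d\sigma=\omega_{2k}+\frac{t^2}2\int_S|Z'|^2\,d\sigma+O(t^3).
\]
So $U_t\setminus\Delta$ has volume $\frac{t^2}2\int_S|Z'|^2\,d\sigma+O(t^3)$. By (\ref{jac}), the same is true of its image under $\gamma_t$, which is $P\phi_t(B)\setminus\gamma_t(\Delta)$.
\end{proof}

\section{The expansion and local non-squeezing}
\label{s5}

We only have to add the two contributions.

\begin{thm}[Second order expansion]
Let $1\le k\le n$. Suppose that $\phi_0=\Phi$ is linear and that $\Phi^TV$ is complex, and define $Z$ and $\zeta_L$ as in the introduction. Then, as $t\to0$,
\[
\vol_{2k}\bigl(P\phi_t(B)\bigr)=\omega_{2k}+t^2\int_{\Gr_1(\Phi^TV)}\bigl(E(\zeta_L)-A(\zeta_L)\bigr)\,\mu(L)+O(t^3).
\]
\end{thm}

\begin{proof}
By Section \ref{s3} we may assume that $\Phi=I$. Lemmata \ref{disc} and \ref{layer} give
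\[
\vol_{2k}\bigl(P\phi_t(B)\bigr)=\omega_{2k}+\frac{t^2}2\int_S\bigl(|Z'|^2-\Omega[Z,Z']\bigr)\,d\sigma+O(t^3).
\]
Every continuous function $w$ on $S$ satisfies
\[
\int_S w\,d\sigma=\int_{\Gr_1(V)}\Bigl(\int_0^{2\pi}w(e^{\theta J}\xi_L)\,d\theta\Bigr)\,\mu(L),
\]
because both sides define unitarily invariant measures on $S$ of total mass $2\pi^k/(k-1)!$. For $w=\frac12\bigl(|Z'|^2-\Omega[Z,Z']\bigr)$, the inner integral is $E(\zeta_L)-A(\zeta_L)$.
\end{proof}

The following consequence and its derivation are taken from \cite{am13}.

\begin{cor*}[Strict local non-squeezing]
In the situation of Theorem \ref{expa}, suppose that at least one of the loops $\zeta_L$ is not of the form $a_0+e^{\theta J}a_1$ with $a_0,a_1\in\R^{2n}$. Then $\vol_{2k}(P\phi_t(B))>\omega_{2k}$ for all sufficiently small $t>0$.
\end{cor*}

\begin{proof}
A loop $\zeta(\theta)=\sum_{m\in\Z}e^{m\theta J}a_m$ has $E(\zeta)-A(\zeta)=\pi\sum_m m(m-1)|a_m|^2$. So the continuous integrand in Theorem \ref{expa} is non-negative everywhere and positive somewhere, and the coefficient of $t^2$ is positive.
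\end{proof}

\end{document}
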